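\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,stmaryrd,enumerate,hyperref}
\usepackage[text={6.5in,9in},centering,letterpaper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Sz}{\mathcal{S}_0^N}
\newcommand{\KhRN}{\operatorname{KhR}_N}
\newcommand{\glN}{\mathfrak{gl}_N}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\HHz}{\operatorname{HH}_0}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
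\newcommand{\uHom}{\underline{\operatorname{Hom}}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Top}{\operatorname{top}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\br}[1]{\llbracket #1\rrbracket}
\newcommand{\del}{\partial}

\begin{document}
\title{Skein lasagna modules and one-handles over fields and over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Manolescu, Walker and Wedrich describe the effect of a one-handle on the skein lasagna module, over a field, as a quotient of a sum over all tangles in a ball. We show that for $\glN$ homology, with any $N\geq 2$ and any field, a single tangle suffices when the boundary link runs over the handle at most twice. This lets us compute the module of two antiparallel longitudes of $S^1\times B^3$ in every rank and characteristic. Over the integers, the modules of the same links are never finitely generated. We give a closed integral formula for one-handles away from the link, and use it to compute the skein lasagna module of $\#^m(S^1\times S^3)$.
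\end{abstract}
\maketitle

\section{Introduction}

Morrison, Walker and Wedrich \cite{MoWW} used the $\glN$ link homology $\KhRN$ of Khovanov and Rozansky \cite{KhR} to define an invariant of a smooth four-manifold $W$ with a framed link $L\subset\del W$. This is the \emph{skein lasagna module} $\Sz(W;L,\kk)$, a bigraded module over a commutative coefficient ring $\kk$. Ren and Willis \cite{RenW} showed that it detects exotic smooth structures.

Calculations usually start from a handle decomposition. Manolescu and Neithalath \cite{MN} treated $2$-handlebodies, and Manolescu, Walker and Wedrich \cite{MaWW} reduced the general case to links in the boundary of
\[W_1=\natural^m(S^1\times B^3).\]
Their one-handle formula \cite[Theorem 1.3]{MaWW} presents $\Sz(W_1;L,\kk)$ as a quotient of an infinite direct sum, indexed by all the tangles that can be placed in the cocores. They evaluate it for links that avoid the handles and, when $N=2$, for a pair of antiparallel longitudes. They assume that $\kk$ is a field, and leave other coefficient rings open.

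The one-handle formula has since been extended to other link homology theories by Martin, Stelow and Wattal \cite{MSW}, again over a field and as a sum over all tangles; see also \cite{BKL}. The difficulty of evaluating the sum led Ren, Sullivan, Wedrich, Willis and Zhang \cite{RSWWZ} to introduce a different invariant, with one-dimensional inputs, whose handle formulas are studied in \cite{MS}.

In this paper we keep the original invariant and work out the sum. Our first result makes it finite for links that go over each handle at most twice.

\begin{theorem}\label{Thm:finite}
For each $N\geq2$ there is a $(1,1)$-tangle $U$ with the following property. Let $\kk$ be any field, and let $L\subset\del W_1$ be a null-homologous link meeting each belt sphere transversely in at most two points. Form $L_U\subset S^3$ by cutting $L$ along the belt spheres, and inserting $U$ and $\overline U$ at the feet of each handle that $L$ goes over. Then, up to a grading shift, $\Sz(W_1;L,\kk)$ is the space of coinvariants of $\KhRN(L_U,\kk)$ for the actions of the algebra $\KhRN(U\cup\overline U,\kk)$ at these handles. In particular, it is finite dimensional. (See Theorem~\ref{thm:finite} for one-handles attached to any four-manifold.)
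\end{theorem}

Let $P_p\subset S^2$ consist of $p$ positive and $p$ negative points. For the links $S^1\times P_p$ we extend \cite[Theorem 1.5]{MaWW} from $N=2$ to all ranks and all fields.

\begin{theorem}\label{Thm:Pp}
Let $N\geq 2$ and let $\kk$ be a field. Let $\nu$ be the largest power of the characteristic of $\kk$ that divides $N$, with $\nu=1$ in characteristic zero. Then $\Sz(S^1\times B^3;S^1\times P_p,\kk)$ has
\begin{enumerate}[(a)]
\item dimension $1$ for $p=0$;
\item dimension $3N-2\nu$ for $p=1$, with Poincar\'e polynomial
\[\frac{1-q^{2N}}{1-q^2}+\Bigl(\frac N\nu-1\Bigr)\bigl(1+t^{-1}q^{2N}\bigr)\frac{1-q^{2\nu}}{1-q^2};\]
\item infinite dimension in bidegree $(0,0)$ for $p\geq2$.
\end{enumerate}
\end{theorem}

Part (a) is \cite[Corollary 4.2]{MaWW}. Part (c) shows that the bound of two points in Theorem~\ref{Thm:finite} is sharp, for every $N$ and every field.

\begin{remark}
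For $N=2$, the dimension in (b) is $4$ unless $\kk$ has characteristic $2$, where it is $2$. Thus \cite[Theorem 1.5(b)]{MaWW} needs the hypothesis $\operatorname{char}\kk\neq2$. Ren and Zhan \cite{RZ} make this assumption when they apply it to rim surgery.
\end{remark}

We now turn to integer coefficients. Over a field, a one-handle that misses the link has no effect \cite[Lemma 4.1]{MaWW}. Over $\Z$, it contributes a summand for each prime power. For a bigraded abelian group $H$, let $H_n$ be the subgroup annihilated by $n$, and let $H[1]$ be $H$ with its homological degree lowered by one. For a prime $\ell$ and $k\geq1$, set
\[Q_{\ell,k}(H)=\frac{H}{\ell H+H_{\ell^k}}\ \oplus\ \frac{H_{\ell^k}}{H_{\ell^{k-1}}}[1].\]

\begin{theorem}\label{Thm:Z}
Let $N\geq2$, let $L$ be a link contained in a ball in $\del W_1$, and let $H=\KhRN(L,\Z)$. Then
\[\Sz(W_1;L,\Z)\cong H\oplus\bigoplus_{\ell\ \mathrm{prime}}\ \bigoplus_{k\geq1}\ \bigoplus_{r=1}^m\bigl(Q_{\ell,k}(H)[r-1]\bigr)^{\oplus\binom mr}.\]
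(See Theorem~\ref{thm:Z} for one-handles attached to any four-manifold.)
\end{theorem}

\begin{corollary}\label{Cor:closed}
For every $N\geq2$,
\[\Sz\bigl(\#^m(S^1\times S^3);\emptyset,\Z\bigr)\cong\Z\oplus\bigoplus_{\ell\ \mathrm{prime}}\ \bigoplus_{k\geq1}\ \bigoplus_{r=1}^m\bigl(\F_\ell[r-1]\bigr)^{\oplus\binom mr},\]
in quantum degree zero. In particular, the module of $S^1\times S^3$ is not finitely generated in bidegree $(0,0)$.
\end{corollary}

Thus the integral form of the local finiteness question \cite[Question 1.7]{MN} has a negative answer already for $S^1\times S^3$. Over every field this manifold has a one-dimensional module, so skein lasagna modules do not satisfy the universal coefficient theorem. In Theorem~\ref{thm:ring} we compute the module of $S^1\times B^3$ over every commutative ring.

Finite generation fails over $\Z$ for all the links in Theorem~\ref{Thm:finite}.

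\begin{theorem}\label{Thm:never}
Let $N\geq2$ and $m\geq1$. If $L\subset\del W_1$ is null-homologous and meets each belt sphere transversely in at most two points, then $\Sz(W_1;L,\Z)$ has finite rank, but in some bidegree it is not finitely generated.
\end{theorem}

The proofs have two parts. First, we find exactly which complexes occur as direct summands for links over $\Z$, and for $(1,1)$-tangles over a field. To produce the summands, we construct links whose top homology is a prescribed commutative ring. Second, in both cases the complexes are defined over a principal ideal domain, and we compute the relevant Hochschild homology in that generality.

For $p\geq2$ we do not determine the module of $S^1\times P_p$ outside bidegree $(0,0)$. We also leave open the following.

\begin{question}
Is $\Sz(W_1;L,\kk)$ always supported in finitely many bidegrees?
\end{question}

\medskip
{\bf Organization of the paper.} Section~\ref{sec:prelim} collects background and states the one-handle formula over a ring. Section~\ref{sec:complexes} determines the summands of tangle complexes, and Section~\ref{sec:traces} contains the algebra. The results above are proved in Section~\ref{sec:handles}.

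\medskip
{\bf Conventions.} Throughout, $N\geq2$. Manifolds are smooth, compact and oriented. Links and tangles are framed and oriented, tangles may have closed components, and $\overline T$ is the mirror reverse of $T$. Differentials have bidegree $(1,0)$ and dots have bidegree $(0,2)$. We use the Koszul sign rule for the homological degree, and often suppress quantum shifts.

\section{Preliminaries}\label{sec:prelim}

\subsection{Link homology}
We use the foam model of $\glN$ homology \cite{QR,RoW,ETW}; an account over $\Z$ is in \cite[Section 2]{Wa2}. A diagram $D$ gives a bounded complex $\br D$ of webs and foams. For a link this is a complex of finitely generated graded free abelian groups, and $\KhRN(L,\kk)=H^*(\br L\otimes\kk)$. We need the following standard facts.

\begin{fact}\label{fact:crossing}
Let $1$ denote two parallel strands, and $\Theta$ the web that merges them and splits them again. We name the two crossings so that
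\[\br\sigma=\bigl(\underline 1\xrightarrow{z}\Theta\bigr),\qquad\br{\sigma^{-1}}=\bigl(\Theta\xrightarrow{u}\underline 1\bigr),\]
with the underlined terms in homological degree zero. The zip and unzip foams satisfy $uz=\pm(x-x')$, where $x,x'$ are the dots on the two strands. In this normalization the homological grading does not depend on the framing. The action of a dot on $\KhRN(L,\kk)$ depends only on the component $c$ that carries it, and is denoted $x_c$.
\end{fact}

\begin{fact}[{\cite[Theorem 3.5]{ETW}, \cite[Theorem 2.14]{Wa2}}]\label{fact:fork}
A crossing of type $\sigma$ between strands labelled $k$ and $1$ has a two-term complex. Its last term merges the strands into an edge labelled $k+1$ and splits them again. Shift these complexes so that the last term is in degree zero. Then sliding a vertex past a strand, and absorbing a crossing into an adjacent vertex, are homotopy equivalences with no homological shift.
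\end{fact}

\begin{fact}[\cite{RoW}]\label{fact:theta}
Let $\Theta_k$ be the web on $N$ strands that merges the first $k$ into one edge and splits them again. The closure of $\Theta_N$ has state space
\[\mathcal F=\Z[x_1,\dots,x_N]/(e_1,\dots,e_N),\]
where the $x_i$ are the dots on the strands and the $e_i$ are the elementary symmetric polynomials. It is free of rank $N!$.
\end{fact}

\begin{fact}[\cite{Gor,RoseW}]\label{fact:Lee}
There is a spectral sequence from $\KhRN(L,\mathbb C)$ to a vector space with one basis element for each coloring of the components of $L$ by $N$ colors. This element has the homological degree of the resolution that uses $\Theta$ exactly at the crossings between different colors. In particular, the total Euler characteristic of $\KhRN(L,\mathbb C)$ is $N^{|\pi_0(L)|}$.
\end{fact}

\begin{fact}[\cite{RoW}]\label{fact:equiv}
Let $\Sym=\Z[\lambda_1,\dots,\lambda_N]^{S_N}$. A closed foam $G$, with facets decorated by symmetric polynomials, has an evaluation $\langle G\rangle\in\Sym$. This is a sum over colorings of the facets by subsets of $\{\lambda_i\}$. Each term is the product of the decorations evaluated on their colors, times a sign and integer powers of the $\lambda_i-\lambda_j$ that do not depend on the decorations. The equivariant state space of a closed web is the $\Sym$-span of the foams that it bounds, modulo the kernel of the gluing pairing. It is graded free of finite rank, and it specializes to the ordinary state space along $\Sym\to\Z$.
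\end{fact}

\begin{fact}[{\cite[Section 4.4]{MaWW}}]\label{fact:oneone}
Over a field $\kk$, the functor $\Hom(1,-)$, where $1$ is now a single strand, identifies webs from one point to itself with graded free modules over $\kk[x]/(x^N)$. The complex of a $(1,1)$-tangle becomes the complex of its closure, with $x$ acting as the dot on the closing arc. Stacking tangles corresponds to the tensor product over $\kk[x]/(x^N)$.
\end{fact}

Fact~\ref{fact:oneone} also holds over $\Z$. Indeed, for such a web $\Gamma$, the composition map $\Hom(1,\Gamma)\otimes\Hom(\Gamma,1)\to\End(\Gamma)$ is onto modulo every prime, hence onto. So $\Gamma$ is a summand of a sum of shifted strands, and finitely generated graded projective $\Z[x]/(x^N)$-modules are free.

\subsection{Coinvariants}
Our categories have bigraded morphism modules, and our functors are linear and preserve bidegrees. Let $\MM(X,Y)$ be a bimodule over a category $\CC$, contravariant in $X$ and covariant in $Y$. Its \emph{coinvariants}, or zeroth Hochschild homology, are
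\[\HHz(\CC;\MM)=\Bigl(\bigoplus_X\MM(X,X)\Bigr)\Big/\bigl(g_*v-g^*v\ \big|\ g\colon X\to Y,\ v\in\MM(Y,X)\bigr).\]
It is enough to let $g$ range over a set of generating morphisms. For $\MM=\Hom$ we have $g_*v=gv$ and $g^*v=(-1)^{|g||v|}vg$, and we write $\HHz(\CC)$.

We say that a full subcategory $\mathcal B$ \emph{generates} $\CC$ if every object of $\CC$ is a direct summand of a finite sum of shifts of objects of $\mathcal B$. We will use Morita invariance in the following form; compare \cite[Facts 4.11 and 4.12]{MaWW}.

\begin{fact}\label{fact:Morita}
If $\mathcal B$ generates $\CC$, then every module or bimodule over $\mathcal B$ extends to $\CC$, uniquely up to isomorphism, and $\HHz(\mathcal B;\MM)\to\HHz(\CC;\MM)$ is an isomorphism.
\end{fact}

\subsection{The one-handle formula over a ring}
A \emph{lasagna filling} of $(W,L)$ consists of disjoint input balls in $W$, a framed surface in their complement that joins $L$ to links $L_j$ on their boundaries, and labels in the modules $\KhRN(L_j,\kk)$. The module $\Sz(W;L,\kk)$ is spanned by fillings. The relations are multilinearity, isotopy, and replacing the part of a filling inside a ball by its evaluation in link homology \cite{MoWW}. We have $\Sz(B^4;L,\kk)=\KhRN(L,\kk)$.

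Let $\CC_p(\kk)$ be the category of tangles in $B^3$ with boundary $P_p$, with
\[\Hom(T,T')=\Sz(B^4;T'\cup\overline T,\kk)\{p(N-1)\}\]
and composition given by stacking fillings. Here $\{\cdot\}$ is a quantum shift. By \cite[Section 6]{MoWW} (see also \cite[Section 4.3]{MaWW}), $T\mapsto\br T\otimes\kk$ is a fully faithful functor to complexes of webs, with chain maps of all bidegrees taken up to homotopy. It is compatible with planar composition.

Let $W'$ be obtained from $W$ by attaching $m$ one-handles, and let $L\subset\del W'$ meet the $i$th belt sphere in $P_{p_i}$. Let $R$ be the tangle in $\del W$ obtained by cutting $L$ open. Then
\[\MM_R\bigl((T_i'),(T_i)\bigr)=\Sz\Bigl(W;R\cup\bigsqcup_i(T_i\sqcup\overline{T_i'}),\kk\Bigr)\bigl\{(N-1)\textstyle\sum_ip_i\bigr\}\]
is a bimodule over $\bigotimes_i\CC_{p_i}(\kk)$.

\begin{proposition}\label{prop:glue}
For every commutative ring $\kk$, we have $\Sz(W';L,\kk)\cong\HHz\bigl(\bigotimes_i\CC_{p_i}(\kk);\MM_R\bigr)$. In particular, $\Sz(S^1\times B^3;S^1\times P_p,\kk)\cong\HHz(\CC_p(\kk))$.
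\end{proposition}

\begin{proof}
This is the argument of \cite[Theorem 4.7]{MaWW} and \cite[Section 4]{MSW}, which we recall to show that it needs no field. Consider one handle $B^3\times[0,1]$ at a time. Gluing in the sheets $T\times[0,1]$ maps the direct sum to $\Sz(W';L,\kk)$. The map factors through the coinvariants, because a morphism can be slid through the handle.

For the inverse, take all input balls small. Call a level $B^3\times\{t\}$ regular for a filling if it misses the input balls and is transverse to the surface. Cutting at a regular level gives an element of the direct sum. Two regular levels enclose a morphism of $\CC_p(\kk)$, and the two cuts differ by moving this morphism from one foot to the other. So they have the same class in the coinvariants.

An isotopy of fillings can be divided into time intervals on each of which some level stays regular. Over such an interval, let $g$ be the trace of the isotopy of the tangle in that level. The cut changes by an isotopy, and by the actions of $g$ on one foot and $g^{-1}$ on the other. Again its class is unchanged. By \cite[Lemma 2.1]{MaWW}, the remaining relations are multilinearity and replacements inside fixed balls in $W$, and these are respected. Thus cutting is well defined, and it is inverse to gluing.
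\end{proof}

\section{Summands of tangle complexes}\label{sec:complexes}

\subsection{Top homology}
Let $\Top(L)$ be the part of $\KhRN(L,\Z)$ in its highest nonzero homological degree. It is a graded module over the dots $x_c$, which we consider up to shift. By the universal coefficient theorem, $\KhRN(L,\kk)$ equals $\Top(L)\otimes\kk$ in that degree.

We build links out of full twists, and then identify dot variables with one another. For $N=2$, Kegel \cite{Keg} produces torsion from full twists with extra crossings that identify dots, and Rozansky \cite{Roz} obtains Hochschild homology from many twists. For twisted bands in $\glN$ homology, compare Krasner \cite{Kra}.

\begin{lemma}\label{lem:twist}
Let $J$ be the closure of the full twist on $N$ strands, with crossings of type $\sigma$. Then $\Top(J)\cong\mathcal F$ as a module over $\Z[x_1,\dots,x_N]$.
\end{lemma}

\begin{proof}
Use the normalization of Fact~\ref{fact:fork}, so that all complexes in this proof lie in degrees $\leq0$. Write the half twist as $\Delta=\gamma_1\cdots\gamma_{N-1}$, where $\gamma_k=\sigma_k\cdots\sigma_1$. For $1\leq k\leq N$, let $Z_k$ be the complex of the closure of $\Theta_k\gamma_k\cdots\gamma_{N-1}\Delta$. Then $Z_1$ is the complex of $J$. By absorbing the crossings of $\Delta$ into $\Theta_N$, we get $H^0(Z_N)=\mathcal F$.

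In $\Theta_k\gamma_k$, slide the splitting vertices past the strand that crosses the first $k$ strands. This leaves one crossing with labels $k$ and $1$, so
\[\br{\Theta_k\gamma_k}\simeq\bigl(\Gamma_k\to\underline{\Theta_{k+1}}\bigr)\]
for some web $\Gamma_k$. We obtain a map $Z_{k+1}\to Z_k$ whose cone has cohomology in degrees $\leq-1$. It is therefore onto in degree zero. It commutes with the dots at the ends of the braid, since it is defined before taking closures. Composing these maps gives a surjection of modules $\mathcal F\to H^0(Z_1)$.

By Fact~\ref{fact:Lee}, the colorings of $J$ by $N$ distinct colors show that $H^0(Z_1)$ has rank at least $N!$. Since $\mathcal F$ is free of rank $N!$, the surjection is an isomorphism.
\end{proof}

\begin{lemma}\label{lem:band}
Let $c\neq c'$ be components of a link $L$. There is a link $L'$, obtained by joining $c$ to $c'$ with a band, such that $\Top(L')\cong\Top(L)/(x_c-x_{c'})$ as a module over the dots.
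\end{lemma}

\begin{proof}
Choose any band from $c$ to $c'$ that respects orientations. Let $L_n$ be the band sum with $n$ full twists added to the band, with the handedness for which the new crossings have type $\sigma^{-1}$. Up to framing, changing one of these crossings gives $L_{n-1}$. Its oriented resolution cuts the band and gives $L$.

The octahedral axiom and Fact~\ref{fact:crossing} give an exact triangle
\[\br\sigma[1]=\Cone(z)\longrightarrow\Cone(uz)\longrightarrow\Cone(u)=\br{\sigma^{-1}}\longrightarrow\br\sigma[2].\]
Inserting it at that crossing gives an exact sequence of modules over the dots,
\[\KhRN^{i+1}(L_{n-1})\longrightarrow H^i(Y)\longrightarrow\KhRN^i(L_n)\longrightarrow\KhRN^{i+2}(L_{n-1}),\]
where $Y$ is the cone of $x_c-x_{c'}$ on a complex for $L$.

Let $h$ and $h_n$ be the top homological degrees of $L$ and $L_n$. Then $H^i(Y)=0$ for $i>h$, and $H^h(Y)=\Top(L)/(x_c-x_{c'})$. This quotient is nonzero, because dots raise the quantum degree. The sequence shows that $h_n\leq\max(h,h_{n-1}-2)$. For large $n$ we therefore have $h_{n-1},h_n\leq h$, and then $H^h(Y)\to\KhRN^h(L_n)$ is an isomorphism. Take $L'=L_n$.
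\end{proof}

\begin{proposition}\label{prop:rings}
Let $V$ be a finite set of variables. Consider a finite list of $N$-tuples $(v_1,\dots,v_N)\in V^N$ in which every variable appears. There is a link $L$, with components indexed by $V$, such that $\Top(L)$ is the quotient of $\Z[V]$ by the coefficients of the polynomials
\[\prod_{i=1}^N(\xi-v_i)-\xi^N\ \in\ \Z[V][\xi],\]
one for each tuple in the list.
\end{proposition}

\begin{proof}
Take a split union of copies of $J$, one for each tuple, and label its components by the entries of the tuples. By Lemma~\ref{lem:twist} and the K\"unneth theorem, its top homology is a tensor power of $\mathcal F$. Now apply Lemma~\ref{lem:band} repeatedly to join the components that have the same label.
\end{proof}

\subsection{Links over the integers}
From now on, $\Lambda$ is either $\Z$, or a polynomial ring $\kk[y]$ over a field with $y$ of positive quantum degree. We let $\pi$ range over the primes of $\Z$ in the first case, and put $\pi=y$ in the second. Let $\DD(\Lambda)$ be the category of bounded complexes of finitely generated graded free $\Lambda$-modules, with chain maps of all bidegrees up to homotopy. Define
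\[M_k=M_{\pi,k}=\Lambda a\oplus\Lambda b,\qquad da=\pi^kb,\]
with $b$ in bidegree $(0,0)$. Note that $M_0\simeq0$. By the Smith normal form, every object of $\DD(\Lambda)$ is isomorphic to a direct sum of shifts of $\Lambda$ and of the $M_{\pi,k}$ with $k\geq1$.

\begin{proposition}\label{prop:links}
Each $M_{\ell,k}$ is, up to shift and homotopy equivalence, a direct summand of the complex of a link. Hence $\CC_0(\Z)$ generates $\DD(\Z)$.
\end{proposition}

\begin{proof}
We need $G=\Z/\ell^k$ to be a direct summand of $\KhRN(L,\Z)$ for some $L$. For $N=2$ we use Kegel's theorem that every finitely generated abelian group is a direct summand of the integral Khovanov homology of a link \cite[Theorem 1.1]{Keg}.

For $N\geq3$, apply Proposition~\ref{prop:rings} to variables $w_g$ for $g\in G$, and to the tuples
\[(w_g,\ w_h,\ w_{-g-h},\ w_0,\dots,w_0),\qquad g,h\in G.\]
The linear part of the resulting ring is generated by $w_0$ and the differences $\bar w_g=w_g-w_0$. Its relations are $\bar w_0=0$ and $\bar w_g+\bar w_h+\bar w_{-g-h}+Nw_0=0$. Taking $g=h=0$ gives $Nw_0=0$, and the other relations then say that $g\mapsto\bar w_g$ is a homomorphism. So this graded piece of $\Top(L)$ is $\Z/N\oplus G$.
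\end{proof}

\subsection{Tangles with two ends over a field}\label{sec:oneone}
Let $\kk$ be a field, and let $\nu$ be as in Theorem~\ref{Thm:Pp}. Put
\[n=N/\nu,\qquad A=\kk[x]/(x^N),\qquad\Lambda=\kk[y].\]
Then $n$ is invertible in $\kk$. We make $A$ a $\Lambda$-algebra by $y\mapsto x^\nu$, and write
\[M_k^A=M_k\otimes_\Lambda A=\bigl(A\xrightarrow{x^{k\nu}}A\bigr).\]

\begin{proposition}\label{prop:oneone}
\leavevmode
\begin{enumerate}[(a)]
\item Over $\kk$, the complex of any $(1,1)$-tangle is homotopy equivalent to a direct sum of shifts of $A,M_1^A,\dots,M_{n-1}^A$.
\item There is a $(1,1)$-tangle $U$, depending only on $N$, in whose complex all of these occur, for every field $\kk$.
\end{enumerate}
\end{proposition}

For $\nu=1$, part (a) follows by lifting to a polynomial ring, as in \cite[Proposition 4.15]{MaWW} and \cite{Wu}. When $N$ equals the characteristic, it recovers the splittings of Shumakovitch \cite{Shu} and Wang \cite{Wa1}. In general we translate the equivariant parameters before lifting.

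\begin{proof}
(a) Fix a diagram of the closure, with a base point on the closing arc. A monic polynomial $P(\xi)$ of degree $N$ over a commutative ring $B$ determines a map $\Sym\to B$ that sends $\prod(\xi-\lambda_i)$ to $P$. Let $C(B,P)$ be the corresponding specialization of the equivariant complex. By Fact~\ref{fact:equiv}, it is a complex of $B[\xi]/(P)$-modules, where $\xi$ acts as the dot at the base point.

We claim that for $c\in B$ there is an isomorphism
\begin{equation}\label{eq:translate}
C\bigl(B,P(\xi-c)\bigr)\cong C\bigl(B,P(\xi)\bigr)
\end{equation}
under which $\xi-c$ on the left corresponds to $\xi$ on the right. To see this, treat $c$ as a variable, and let $\theta$ be the automorphism $\lambda_i\mapsto\lambda_i+c$ of $\Sym[c]$. Extend $\theta$ semilinearly to linear combinations of foams, by adding $c$ to every variable of every decoration. The differences $\lambda_i-\lambda_j$ are fixed, so Fact~\ref{fact:equiv} gives $\langle\theta G\rangle=\theta\langle G\rangle$. Since $\theta$ is invertible and respects gluing, it acts on the state spaces. It commutes with the differential, which consists of undecorated foams, and $\theta\xi=(\xi+c)\theta$. Specializing to $B$ proves \eqref{eq:translate}.

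Take $B=A$, $c=x$ and $P=(\xi+x)^N$. As complexes of $A$-modules,
\[C(\kk,\xi^N)\cong C(A,\xi^N)/(\xi-x)\cong C\bigl(A,(\xi+x)^N\bigr)/(\xi).\]
In $A[\xi]$, the polynomial $(\xi+x)^N$ is the image of the homogeneous polynomial
\[\widetilde P=(\xi^\nu+y)^n-y^n\in\Lambda[\xi].\]
Hence $C(\kk,\xi^N)\cong\widetilde C\otimes_\Lambda A$, where $\widetilde C=C(\Lambda,\widetilde P)/(\xi)$.

Each term $V$ of $C(\Lambda,\widetilde P)$ is graded free over $\Lambda$, and $V/yV$ is free over $\kk[\xi]/(\xi^N)$ by Fact~\ref{fact:oneone}. Lifting a homogeneous basis gives a surjection $(\Lambda[\xi]/(\widetilde P))^r\to V$ between free $\Lambda$-modules of equal rank, so it is an isomorphism. Because $\widetilde P(0)=0$, it follows that $V/\xi V$ is free over $\Lambda$. Thus $\widetilde C\in\DD(\Lambda)$, and it decomposes into shifts of $\Lambda$ and the $M_k$. For $k\geq n$, the complex $M_k^A$ has zero differential. This proves (a).

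(b) For $1\leq j<N$, apply Proposition~\ref{prop:rings} to the variables $v,w_1,\dots,w_j$ and the two tuples
\[(v,\dots,v),\qquad(w_1,\dots,w_j,v,\dots,v).\]
Call the resulting link $L_j$, and cut it open along the component $w_1$ to get a $(1,1)$-tangle $T_j$.

Suppose $j=k\nu$. Over $\kk$, the first tuple imposes $(\xi^\nu-v^\nu)^n=\xi^N$, which is equivalent to $v^\nu=0$. The second then imposes
\[(\xi-v)^{N-j}\prod_{i=1}^j(\xi-w_i)=(\xi-v)^N.\]
Monic polynomials can be cancelled, so this is equivalent to $\prod(\xi-w_i)=(\xi-v)^j=\xi^j$. Therefore
\[\Top(L_j)\otimes\kk\cong\kk[v]/(v^\nu)\otimes\kk[w_1,\dots,w_j]/(e_1,\dots,e_j).\]
This is a nonzero free module over $\kk[w_1]/(w_1^j)$. So $A/(x^{k\nu})$ is a direct summand of the cohomology of $\br{T_j}\otimes\kk$. The cohomology of $M_i^A$ is two copies of $A/(x^{i\nu})$ for $1\leq i<n$. By (a), the summand $M_k^A$ must occur for $T_j$.

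The summand $A$ also occurs for every $T_j$. Indeed, each $M_i^A$ has Euler characteristic zero, whereas $\br{L_j}$ does not, by Fact~\ref{fact:Lee}. Now let $U$ be obtained by stacking $T_1,\dots,T_{N-1}$. Its complex is the tensor product of theirs over $A$, so it contains $A$ and every $M_k^A$ with $1\leq k<n$.
\end{proof}

\section{Traces over a principal ideal domain}\label{sec:traces}

\subsection{Traces with coefficients in a functor}
Write $\DD=\DD(\Lambda)$, and let $\uHom(X,Y)\in\DD$ be the complex of homomorphisms. For a fixed $\pi$, consider the chain maps
\begin{align*}
\rho&\colon\Lambda\to M_k,&&1\mapsto b;&\iota&\colon M_k\to M_{k+1},&&a\mapsto a,\quad b\mapsto\pi b;\\
\delta&\colon M_k\to\Lambda,&&a\mapsto1,\quad b\mapsto0;&\omega&\colon M_{k+1}\to M_k,&&a\mapsto\pi a,\quad b\mapsto b.
\end{align*}
The map $\delta$ has homological degree one. Put $\beta=\rho\delta\colon M_k\to M_k$. We have
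\[\iota\omega=\pi,\qquad\omega\iota=\pi,\qquad\delta\iota=\delta,\qquad\delta\omega=\pi\delta,\qquad\omega\rho=\rho.\]
These maps generate all morphisms between $\Lambda$ and the $M_k$. In particular, a homogeneous morphism $M_k\to M_{k+1}$ is a multiple of $\iota$ or of $\beta\iota$. For different primes, $\uHom(M_{\pi,j},M_{\pi',k})$ and $M_{\pi,j}\otimes M_{\pi',k}$ are contractible.

We identify $\uHom(M_k,\Lambda)$ with a shift of $M_k$, so that $\delta$ corresponds to $b$. This exchanges $\iota$ and $\omega$, and identifies $\uHom(M_j,M_k)$ with a shift of $M_k\otimes M_j$. The latter is the cone of $\pi^k$ on $M_j$, which is null-homotopic when $j\leq k$. Hence
\begin{equation}\label{eq:split}
0\longrightarrow M_j\xrightarrow{\rho\otimes1}M_k\otimes M_j\xrightarrow{\delta\otimes1}M_j\longrightarrow0\quad\text{splits for }j\leq k.
\end{equation}

Let $F$ be a functor from $\DD$ to bigraded $\Lambda$-modules. We define two new functors by
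\begin{align*}
(\Tr F)(C)&=\HHz\bigl(\DD;F(\uHom(-,-)\otimes C)\bigr),\\
(Q_{\pi,k}F)(C)&=F(M_k\otimes C)\big/\bigl((\iota\otimes1)F(M_{k-1}\otimes C)+(\beta\otimes1)F(M_k\otimes C)\bigr).
\end{align*}
The second is annihilated by $\pi=\iota\omega$.

\begin{proposition}\label{prop:trace}
There is an isomorphism $\Tr F\cong F\oplus\bigoplus_\pi\bigoplus_{k\geq1}Q_{\pi,k}F$, natural in $F$. Its first component is induced by the supertrace $\uHom(X,X)\to\Lambda$. Its $(\pi,k)$-component is induced by
\[\phi\colon\uHom(M_k,M_k)\to\uHom(M_k,\Lambda)\cong M_k,\qquad f\mapsto\delta f,\]
on the summand $X=M_{\pi,k}$, and is zero for $X=\Lambda$ and for the other $M_{\pi',j}$.
\end{proposition}

\begin{proof}
After replacing $F$ by $F(-\otimes C)$, it suffices to treat the value at $C=\Lambda$. By Fact~\ref{fact:Morita}, we only need the objects $\Lambda$ and $M_{\pi,k}$, and the relations coming from $\rho,\delta,\omega,\iota$. The supertrace respects these relations, so it splits off the summand $F(\Lambda)$ belonging to $X=\Lambda$. The quotient by this summand is a direct sum over $\pi$. Fix $\pi$. We must find the quotient of $\bigoplus_kF(\uHom(M_k,M_k))$ by four families of relations. We also write $\phi\colon\uHom(M_j,M_k)\to M_j$ for the map $f\mapsto\delta f$ when $j\neq k$.

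\emph{The relations for $\rho$} kill the image of $\rho_*\colon F(\uHom(M_k,\Lambda))\to F(\uHom(M_k,M_k))$. By \eqref{eq:split}, the map $\phi$ identifies the quotient with $F(M_k)$. It preserves bidegrees, since $\phi(\Id)=b$.

\emph{The relations for $\delta$} kill the image of $\delta^*\colon F(\uHom(\Lambda,M_k))\to F(\uHom(M_k,M_k))$. Since $\phi\delta^*=\pm\beta$, they kill $\beta F(M_k)$.

\emph{The relations for $\omega$} involve $f\in\uHom(M_k,M_{k+1})$, for which
\[\phi(\omega f)=\pi\phi(f),\qquad\phi(f\omega)=\iota\phi(f).\]
Here $\phi$ is a split surjection onto $M_k$, by \eqref{eq:split}. So these relations say that $\iota v\sim\pi v$ for all $v\in F(M_k)$. Now $\pi v=\iota(\omega v)$ with $\omega v\in F(M_{k-1})$, and $F(M_0)=0$. By induction on $k$, the relations are equivalent to $\iota v\sim0$ for all $k$ and $v$.

\emph{The relations for $\iota$} involve $f\in\uHom(M_{k+1},M_k)$, for which
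\[\phi(\iota f)=\phi(f),\qquad\phi(f\iota)=\omega\phi(f).\]
The complex $\uHom(M_{k+1},M_k)$ is a sum of two shifts of $M_k$. So the image of $F(\phi)$ lies in $\iota F(M_k)+\beta\iota F(M_k)$, and $\omega$ sends this into $\pi F(M_k)+\beta F(M_k)$. Both sides of these relations have therefore been killed already.

What remains is $\bigoplus_kF(M_k)/(\im\iota+\im\beta)$.
\end{proof}

\begin{example}\label{ex:H}
Let $F=H^*(-\otimes_\Lambda H)$, where $H$ is a bigraded $\Lambda$-module with zero differential. Then $F(M_k)=b\otimes(H/\pi^kH)\oplus a\otimes H_{\pi^k}$. Reading off $\iota$ and $\beta$, we find
\[(Q_{\pi,k}F)(\Lambda)=b\otimes\frac H{\pi H+H_{\pi^k}}\ \oplus\ a\otimes\frac{H_{\pi^k}}{H_{\pi^{k-1}}}.\]
For $\Lambda=\Z$ this is the group $Q_{\ell,k}(H)$ of the introduction.
\end{example}

To deal with several handles we need to iterate $\Tr$.

\begin{proposition}\label{prop:iterate}
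For $\Lambda=\Z$ and $m\geq1$,
\[\Tr^mF\cong F\oplus\bigoplus_{\ell,k}\ \bigoplus_{r=1}^m\bigl(Q_{\ell,k}F[r-1]\bigr)^{\oplus\binom mr}.\]
\end{proposition}

\begin{proof}
All the operations commute with direct sums. By Proposition~\ref{prop:trace} and the binomial theorem, it is enough to show that
\[Q_{\ell,k}Q_{\ell,k}F\cong Q_{\ell,k}F[1],\qquad Q_{\ell',j}Q_{\ell,k}F=0\quad\text{for }(\ell',j)\neq(\ell,k),\]
naturally in $F$. As before, we consider the values at $\Z$. The left-hand sides are quotients of $F(M_{\ell,k}\otimes M_{\ell',j})$ by the images of $\iota\otimes1$, $\beta\otimes1$, $1\otimes\iota$ and $1\otimes\beta$. They vanish if $\ell\neq\ell'$. So let $\ell=\ell'$ and, by symmetry, $j\leq k$.

By \eqref{eq:split}, the map $\delta\otimes1$ identifies $F(M_k\otimes M_j)/\im(\beta\otimes1)$ with $F(M_j)[1]$. The image of $\iota\otimes1$ becomes the image of
\[\delta\otimes1\colon F(M_{k-1}\otimes M_j)\to F(M_j).\]
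If $j<k$, this is everything, again by \eqref{eq:split}. If $j=k$, then $M_{k-1}\otimes M_k$ is a sum of two shifts of $M_{k-1}$, so this image lies in $\im\iota+\im\beta$. Finally, when $j=k$, \eqref{eq:split} shows that the images of $1\otimes\iota$ and $1\otimes\beta$ become exactly $\im\iota$ and $\im\beta$.
\end{proof}

\subsection{Extension of scalars}
Let $A$ be any commutative $\Lambda$-algebra, graded by quantum degree. Let $\DD_A$ be the category of complexes $X\otimes_\Lambda A$ with $X\in\DD$, and all $A$-linear chain maps up to homotopy. Write $M_k^A=M_k\otimes_\Lambda A$, and let $I_k=I_{\pi,k}\subset A$ be the annihilator of $\pi^k$.

\begin{proposition}\label{prop:algebra}
We have
\[\HHz(\DD_A)\cong A\oplus\bigoplus_\pi\bigoplus_{k\geq1}\Bigl(b\otimes\frac A{\pi A+I_k}\ \oplus\ a\otimes\frac{I_k}{I_{k-1}+I_k^2}\Bigr),\]
where $b$ has bidegree $(0,0)$ and $a$ has bidegree $(-1,\deg\pi^k)$.
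\end{proposition}

\begin{proof}
First impose only the relations in which one of the two morphisms comes from $\DD$. This gives $(\Tr F)(\Lambda)$ for $F=H^*(-\otimes A)$. By Proposition~\ref{prop:trace} and Example~\ref{ex:H}, it is the right-hand side without the terms $I_k^2$. The isomorphism is as follows. A chain map $M_j^A\to M_k^A$ of homological degree $0$ has the form $a\mapsto sa$, $b\mapsto tb$, with $\pi^ks=\pi^jt$. One of degree $-1$ has the form $b\mapsto ua$, with $u\in I_{\min(j,k)}$. For $j=k$, the $(\pi,k)$-component of its class is $s$ in the first case and $\pm u$ in the second, with a fixed sign.

It remains to show that the other commutators span exactly the images of the $I_k^2$. Their supertraces vanish, and there are no morphisms between the objects for different primes.

Consider a composite $M_k^A\xrightarrow fA\xrightarrow gM_k^A$. It contributes only if $g(1)=c'a$, which requires $c'\in I_k$. If $f$ has degree $1$, the composite has $s\in I_k$, which gives nothing new. If $f$ has degree $0$, then $f(b)=c\in I_k$ and the composite has $u=cc'$. Since $c,c'\in I_k$ are arbitrary, these commutators kill precisely $I_k^2$.

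Now consider $f\colon M_j^A\to M_k^A$ and $g\colon M_k^A\to M_j^A$, with $j\leq k$. A map of degree $1$ is an $A$-multiple of $\rho\delta$, so its relations have been imposed already. If both maps have degree $-1$, both composites are zero. In the remaining cases, the maps of degree $0$ among $f$ and $g$ satisfy
\[t_f\in\pi^{k-j}s_f+I_j,\qquad s_g\in\pi^{k-j}t_g+I_j.\]

Suppose $j=k$. If both maps have degree $0$, both composites have the coefficient $s_fs_g$. Otherwise the coefficients are $su$ and $tu$, which differ by an element of $I_k^2$.

Suppose $j<k$, so that $t_f$ and $s_g$, when defined, lie in $\pi A+I_j$. If both maps have degree $0$, then $s_fs_g\in\pi A+I_j$ vanishes in both components. Otherwise, the coefficient of $fg$ lies in $I_j\subset I_{k-1}$. The coefficient of $gf$ is $t_fu$ or $s_gu$, and it lies in $(\pi A+I_j)I_j\subset I_{j-1}+I_j^2$. So there are no further relations.
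\end{proof}

\section{One-handles}\label{sec:handles}

\subsection{Field coefficients}
Put $U_0=\emptyset$ and $U_1=U$, where $U$ is the tangle from Proposition~\ref{prop:oneone}. Let $E_p$ be the endomorphism algebra of $U_p$ in $\CC_p(\kk)$. Thus $E_0=\kk$ and $E_1=\KhRN(U\cup\overline U,\kk)\{N-1\}$.

\begin{theorem}\label{thm:finite}
Let $\kk$ be a field, and let $W$, $W'$, $L$ and $R$ be as in Proposition~\ref{prop:glue}, with all $p_i\leq1$. Then
\[\Sz(W';L,\kk)\cong\HHz\Bigl(\bigotimes_iE_{p_i};\ \Sz\bigl(W;R\cup\bigsqcup_i(U_{p_i}\sqcup\overline{U_{p_i}}),\kk\bigr)\Bigr)\bigl\{(N-1)\textstyle\sum_ip_i\bigr\}.\]
If $N$ is a power of the characteristic of $\kk$, the same holds with $U$ replaced by a trivial arc.
\end{theorem}

\begin{proof}
Over a field, the empty link generates $\CC_0(\kk)$. By Proposition~\ref{prop:oneone}, the tangle $U$ generates $\CC_1(\kk)$, and so does the trivial arc when $\nu=N$. Apply Fact~\ref{fact:Morita} to Proposition~\ref{prop:glue}.
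\end{proof}

Theorem~\ref{Thm:finite} is the case $W=B^4$.

\begin{proof}[Proof of Theorem~\ref{Thm:Pp}]
By Proposition~\ref{prop:glue}, we need to compute $\HHz(\CC_p(\kk))$. Part (a) holds because the empty link generates $\CC_0(\kk)$.

(b) Use the notation of Section~\ref{sec:oneone}. By Proposition~\ref{prop:oneone}, the category $\CC_1(\kk)$ is equivalent to a generating subcategory of $\DD_A$, so Proposition~\ref{prop:algebra} applies. For $k\geq n$ we have $I_k=A$, and the $k$th summand vanishes. For $1\leq k<n$ we have $I_k=y^{n-k}A\subset yA$ and $I_k^2\subset I_{k-1}$. The $k$th summand is then
\[b\otimes A/yA\ \oplus\ a\otimes y^{n-k}A/y^{n-k+1}A.\]
Both terms are copies of $\kk[x]/(x^\nu)$. They are generated in bidegrees $(0,0)$ and $(-1,2N)$.\footnote{For $N=2$, the homological degree of the second generator is recorded with the opposite sign in \cite[Section 4.4]{MaWW}.} Adding the summand $A$ gives the stated polynomial.

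(c) As in \cite[Section 4.5]{MaWW}, we use powers of a braid generator. For $i\in\Z$, let $X_i\in\CC_p(\kk)$ be the braid $\sigma_1^{2i}$ on $p$ strands. Braid complexes are invertible, so
\[\End(X_i)\cong\End(X_0)=\kk[x_1,\dots,x_p]/(x_1^N,\dots,x_p^N).\]
This is a local ring in homological degree zero, with maximal ideal $\mathfrak m$ and residue field $\kk$. For $i\neq j$, the space $\Hom(X_i,X_j)$ is the homology of the closure of $\sigma_1^{2(j-i)}$. By Fact~\ref{fact:Lee} and universal coefficients, it is nonzero in two different homological degrees. So $X_i$ and $X_j$ are not isomorphic, even up to shift.

Define a functor from $\CC_p(\kk)$ to finite dimensional bigraded vector spaces by
\[V_i(Y)=\Hom(X_i,Y)\big/\{f\mid gf\in\mathfrak m\text{ for all }g\colon Y\to X_i\}.\]
Then $V_i(X_i)=\kk$. If $V_i(X_j)\neq0$, then a shift of $X_i$ is a direct summand of $X_j$, hence all of $X_j$ because $\End(X_j)$ is local. Thus $V_i(X_j)=0$ for $j\neq i$. The supertrace on $V_i$ is a linear form on $\HHz(\CC_p(\kk))$ with value $1$ on $[\Id_{X_i}]$ and $0$ on the other $[\Id_{X_j}]$. These classes of bidegree $(0,0)$ are therefore linearly independent.
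\end{proof}

\subsection{Other coefficients: handles that miss the link}
We start with the empty link and an arbitrary ring.

\begin{theorem}\label{thm:ring}
Let $\kk$ be a commutative ring, and let $I_{\ell,k}\subset\kk$ be the annihilator of $\ell^k$. Then
\[\Sz(S^1\times B^3;\emptyset,\kk)\cong\kk\oplus\bigoplus_{\ell\ \mathrm{prime}}\ \bigoplus_{k\geq1}\Bigl(\frac\kk{\ell\kk+I_{\ell,k}}\ \oplus\ \frac{I_{\ell,k}}{I_{\ell,k-1}+I_{\ell,k}^2}[1]\Bigr).\]
\end{theorem}

\begin{proof}
Take $\Lambda=\Z$ and $A=\kk$. By Proposition~\ref{prop:links}, the category $\CC_0(\kk)$ generates $\DD_A$. Now combine Proposition~\ref{prop:glue}, Fact~\ref{fact:Morita} and Proposition~\ref{prop:algebra}.
\end{proof}

For the rest of the paper the coefficients are $\Z$. Let $W$ be any four-manifold with a link $L\subset\del W$, and fix a three-ball $D\subset\del W\setminus L$. Placing links $K$ in $D$ defines a functor
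\[F_{W,L}(K)=\Sz(W;L\sqcup K,\Z)\]
on $\CC_0(\Z)$. By Proposition~\ref{prop:links} and Fact~\ref{fact:Morita}, it extends to $\DD(\Z)$. Set
\[Q_{\ell,k}(W;L)=(Q_{\ell,k}F_{W,L})(\Z).\]
This is a vector space over $\F_\ell$. It is a quotient of $\Sz(W;L\sqcup K,\Z)$, up to shift, for any one link $K$ whose homology has a summand $\Z/\ell^k$.

\begin{theorem}\label{thm:Z}
Let $W'$ be obtained from $W$ by attaching $m$ one-handles with all their feet in $D$. Then
\[\Sz(W';L,\Z)\cong\Sz(W;L,\Z)\oplus\bigoplus_{\ell\ \mathrm{prime}}\ \bigoplus_{k\geq1}\ \bigoplus_{r=1}^m\bigl(Q_{\ell,k}(W;L)[r-1]\bigr)^{\oplus\binom mr}.\]
\end{theorem}

\begin{proof}
The category $\CC_0(\Z)$ is monoidal under split union. The dual of $K$ is $\overline K$, with bent cylinders as unit and counit. In Proposition~\ref{prop:glue}, a morphism acts on the second foot of a handle after being turned around, that is, by its transpose. The functor $\br{-}\colon\CC_0(\Z)\to\DD(\Z)$ is monoidal, so it preserves duals and transposes. Hence there is an isomorphism of bimodules
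\[\MM_R\bigl((K_i'),(K_i)\bigr)\cong F_{W,L}\Bigl(\bigotimes_i\uHom(\br{K_i'},\br{K_i})\Bigr).\]
By Proposition~\ref{prop:links} and Fact~\ref{fact:Morita}, we may take the coinvariants over $\DD(\Z)$ instead of $\CC_0(\Z)$. Doing so one handle at a time gives $(\Tr^mF_{W,L})(\Z)$, which is computed by Proposition~\ref{prop:iterate}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Z}]
For $W=B^4$ we have $F_{W,L}=H^*(-\otimes\br L)$. The complex $\br L$ of free abelian groups admits a quasi-isomorphism to its cohomology $H$, so $F_{W,L}\cong H^*(-\otimes H)$. Apply Theorem~\ref{thm:Z} and Example~\ref{ex:H}.
\end{proof}

\begin{example}
For a link $K\subset B^3$, the surface $S^1\times K$ represents the class of $\Id_{\br K}$ in
\[\Sz(S^1\times B^3;\emptyset,\Z)\cong\Z\oplus\bigoplus_{\ell,k}\F_\ell.\]
Its first coordinate is the Euler characteristic of $\KhRN(K,\Z)$, as over a field \cite[Remark 4.3]{MaWW}. By Proposition~\ref{prop:trace}, its $(\ell,k)$-coordinate is the number of summands $\Z/\ell^k$ in $\KhRN(K,\Z)$, counted with the sign $(-1)^i$ in homological degree $i$ and reduced modulo $\ell$.
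\end{example}

\begin{proof}[Proof of Corollary~\ref{Cor:closed}]
The manifold $\#^m(S^1\times S^3)$ is obtained from $W_1$ by attaching three-handles along the belt spheres, and then a four-handle. The four-handle does not change the module \cite[Proposition 2.1]{MN}. For a sphere $S$ in the boundary, let $\eta^{(d)}$ be the operation of adding to a filling a parallel copy of $S$ with $d$ dots. Attaching a three-handle along $S$ divides the module by the relations $\eta^{(N-1)}=1$ and $\eta^{(d)}=0$ for $d<N-1$ \cite[Theorem 3.7 and Remark 3.9]{MaWW}. We show that these relations already hold in $\Sz(W_1;\emptyset,\Z)$ when $S$ is a belt sphere.

Under Proposition~\ref{prop:glue}, the operation $\eta^{(d)}$ is the action, on one foot, of an endomorphism $\eta_K$ of the link $K\in\CC_0(\Z)$ in the cocore. Here $\eta_K$ is the union of $K\times[0,1]$ with a dotted sphere close to $\del B^3\times\{1/2\}$. It has homological degree zero. The sphere can be slid along $[0,1]$ past any filling, so $\eta$ is a natural endomorphism of the identity functor, and it extends to $\DD(\Z)$.

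On the object $\Z$, it is the evaluation of a sphere with $d$ dots, namely $1$ for $d=N-1$ and $0$ for $d<N-1$. An endomorphism of $M_{\ell,k}$ of homological degree zero is determined by its composite with $\rho$. Since $\eta\rho=\rho\eta$, the endomorphism $\eta$ is the same scalar on every object. So the three-handles do not change the module, and Theorem~\ref{Thm:Z} with $H=\Z$ finishes the proof.
\end{proof}

\subsection{Integer coefficients: links that go over the handles}

\begin{proof}[Proof of Theorem~\ref{Thm:never}]
Since $\Q$ is flat over $\Z$, Proposition~\ref{prop:glue} gives $\Sz(W_1;L,\Z)\otimes\Q\cong\Sz(W_1;L,\Q)$. So the rank is finite, by Theorem~\ref{Thm:finite}. For the second claim, we construct a map to a localization of the module of the empty link.

Let $A_i=\Z$ if $p_i=0$, and $A_i=\Z[x]/(x^N)$ if $p_i=1$. Put $\mathbf A=\bigotimes_i(A_i\otimes A_i)$. Close up $R$ with a trivial arc at each foot where $p_i=1$, and let $C$ be the complex of the resulting link. The dots on these arcs make $C$ a complex of $\mathbf A$-modules. For tangles $T_i$ and $T_i'$, view $X_i=\br{T_i}$ and $X_i'=\br{T_i'}$ as complexes of free $A_i$-modules, by the integral form of Fact~\ref{fact:oneone}. Inserting webs at the feet is an additive functor in each variable, so it is given by $C\otimes_{\mathbf A}-$. As in the proof of Theorem~\ref{thm:Z}, the complex of $\overline{T_i'}$ is the $A_i$-linear dual of $X_i'$, naturally in $T_i'$. Thus, up to a fixed shift,
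\begin{equation}\label{eq:bimodule}
\MM_R\bigl((T_i'),(T_i)\bigr)\cong H^*\Bigl(C\otimes_{\mathbf A}\bigotimes_i\bigl(X_i\otimes\uHom_{A_i}(X_i',A_i)\bigr)\Bigr).
\end{equation}

Choose a prime $\ell$ such that $H^*(C)$ has no $\ell$-torsion, and let $C'=C\otimes\Z_{(\ell)}$. Then $H^*(C')$ is free, and it is nonzero by Fact~\ref{fact:Lee}. Let $h$ be its top homological degree, and let $j$ be the lowest quantum degree of $H^h(C')$. Choose $v\in H^{h,j}(C)$ and a linear form $\varepsilon\colon H^{h,j}(C')\to\Z_{(\ell)}$ with $\varepsilon(v)=1$. Extend $\varepsilon$ by zero to $H^h(C')$. Because $j$ is minimal, $\varepsilon$ is $\mathbf A$-linear when the dots act by zero on $\Z_{(\ell)}$. We obtain $\mathbf A$-linear chain maps
\[C\longrightarrow C'\xleftarrow{\ \simeq\ }\tau_{\leq h}C'\longrightarrow H^h(C')\xrightarrow{\ \varepsilon\ }\Z_{(\ell)},\]
where $\tau_{\leq h}$ is the canonical truncation.

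Tensoring with a bounded complex of free $\mathbf A$-modules preserves quasi-isomorphisms. So \eqref{eq:bimodule} gives natural homogeneous maps
\[\MM_R\bigl((T_i'),(T_i)\bigr)\longrightarrow H^*\Bigl(\bigotimes_i\uHom\bigl(X_i'\otimes_{A_i}\Z,\ X_i\otimes_{A_i}\Z\bigr)\Bigr)\otimes\Z_{(\ell)}.\]
The complexes $X_i\otimes_{A_i}\Z$ lie in $\DD(\Z)$ and depend functorially on $T_i$. Passing to coinvariants, as in the proof of Theorem~\ref{thm:Z}, we get a homogeneous map
\[\Phi\colon\Sz(W_1;L,\Z)\longrightarrow\Sz(W_1;\emptyset,\Z)\otimes\Z_{(\ell)}.\]

Now let $T_i=T_i'$ be the split union of the trivial tangle with a link $K_i$. For $w$ in the homology of $\bigsqcup_i(K_i\sqcup\overline{K_i})$, we have $\Phi[v\otimes w]=[w]\otimes1$. The classes $[w]$ span $\Sz(W_1;\emptyset,\Z)$. By Theorem~\ref{Thm:Z}, the image of $\Phi$ therefore contains the subgroup $\bigoplus_{k\geq1}\F_\ell$ in bidegree $(0,0)$. This subgroup is not finitely generated. Hence neither is the graded piece of $\Sz(W_1;L,\Z)$ that $\Phi$ maps to bidegree $(0,0)$.
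\end{proof}

\end{document}
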